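\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\hgt}{height}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of the primary decomposition of closed path polyomino ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B50, 05E40}
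\keywords{Polyominoes, primary decomposition, zig-zag walk, bipartite graph.}

\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Cisto, Navarra and Veer: the ideal of a non-prime closed path polyomino is the intersection of two explicit prime ideals, each of height equal to the number of cells. We obtain the first prime from the chordless cycles of a single bipartite graph, and we compute the intersection directly, so that radicality is a consequence and no Gr\"obner basis is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The inner $2$-minors of a polyomino $\cP$ generate a binomial ideal $I_\cP$, introduced by Qureshi~\cite{Q}. This ideal is prime when $\cP$ has no holes~\cite{HM,QSS}. Mascia, Rinaldo and Romeo~\cite{MRR} showed that it is not prime when $\cP$ has a zig-zag walk, and Cisto and Navarra~\cite{CN} proved the converse for closed paths. We refer to~\cite{NQ} for a survey and to~\cite{L,WG} for more recent results on primality.

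\noindent For a non-prime closed path, Cisto, Navarra and Veer~\cite[Theorem 4.19]{CNV} found the minimal primary decomposition $I_\cP=\pp_1\cap\pp_2$. Here $\pp_1$ is obtained from $I_\cP$ by adding the binomials of the zig-zag walks, and $\pp_2$ is generated by variables and by $2$-minors in disjoint sets of variables. Most of their proof concerns the primality of $\pp_1$: the support of an irredundant binomial of a toric ideal is followed around the polyomino, vertex by vertex, through a series of case analyses. They then determine the minimal primes of $I_\cP$, and they obtain the radicality of $I_\cP$ from the Gr\"obner basis constructed in~\cite{CNU}. We are not aware of another proof.

\noindent In this article, we replace these steps with two observations. The first is that $\pp_1$ has a monomial parametrization which, apart from one variable for each bend of the path, is that of the edge ring of a bipartite graph. The extra variables can be cancelled, and the chordless cycles of the graph visibly give inner $2$-minors and zig-zag binomials (Theorem~\ref{thm:p1}). The second is that each variable in $\pp_2$ multiplies these zig-zag binomials into $I_\cP$. The decomposition follows at once (Theorem~\ref{thm:main}). The only result on polyomino ideals that we quote is Theorem~\ref{thm:CN}, from~\cite{CN}. As in~\cite{CNV}, it serves to turn the hypothesis ``non-prime'' into a condition on the shape of $\cP$.

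\noindent Several ingredients come from earlier work. The two local shapes of a non-prime closed path, its zig-zag walks and the two ideals are described in~\cite{CNV}; we prove again what we need. The telescoping identity~\eqref{eq:tel} is the one behind~\cite[Proposition 3.5]{MRR}. Chordless cycles were applied to simple polyominoes by Qureshi, Shibuta and Shikama~\cite{QSS}, who used the graph of maximal edge intervals. Our graph is a different one. Its edge ring is a multi-Rees algebra of ideals generated by variables, and the equations of such algebras are described by cycles in~\cite{JN}.

\noindent Section~\ref{sec:prelim} contains the definitions and a standard lemma on bipartite graphs. The theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:insights}, we compare our parametrization with that of~\cite{CNV} and ask a question.

\section{Polyominoes, zig-zag walks and bipartite graphs}\label{sec:prelim}

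\noindent A \emph{cell} is a unit square with vertices in $\mathbb{Z}^2$, and a \emph{polyomino} $\cP$ is a finite non-empty set of cells which is connected through common edges. We write $|\cP|$ for its number of cells and $V(\cP)$ for its set of vertices. An \emph{inner interval} is a rectangle made of cells of $\cP$. A \emph{block} is a horizontal or vertical strip of at least two cells of $\cP$. Let $K$ be any field and $S=K[x_v: v\in V(\cP)]$. An inner interval whose pairs of opposite corners are $\{a,b\}$ and $\{c,d\}$ gives the \emph{inner $2$-minor} $x_ax_b-x_cx_d$, up to sign. These binomials generate $I_\cP$, and $\cP$ is called \emph{prime} when $I_\cP$ is prime. The symbol $\equiv$ denotes congruence modulo $I_\cP$.

\begin{definition}\label{def:closed}
A polyomino is a \emph{closed path} if its cells can be listed without repetition as $A_k$, $k\in\mathbb{Z}/n\mathbb{Z}$, with $n>5$, so that consecutive cells share an edge and cells at cyclic distance greater than two share no vertex.
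\end{definition}

\noindent An \emph{$L$-configuration} consists of two perpendicular blocks of three cells with a common end cell. A \emph{ladder of three steps} consists of three parallel maximal blocks such that the first and the third each meet the second in exactly one edge, these two edges lying on opposite sides of the second.

\begin{theorem}[{\cite[Proposition 6.1 and Theorem 6.2]{CN}}]\label{thm:CN}
A closed path which contains an $L$-configuration or a ladder of three steps is prime.
\end{theorem}

\begin{definition}[\cite{MRR}]
Let $I_1,\dots,I_r$ be distinct inner intervals of $\cP$, indexed modulo $r$, and let $\{v_j,z_j\}$ and $\{u_j,v_{j+1}\}$ be the pairs of opposite corners of $I_j$. They form a \emph{zig-zag walk} $\cW$ if $I_j\cap I_{j+1}=\{v_{j+1}\}$ for all $j$, and no inner interval contains $z_j$ and $z_k$ with $j\ne k$.
\end{definition}

\noindent The segment $[v_j,v_{j+1}]$ is a side of $I_j$. The set of lattice points on these segments is the \emph{necklace} $N(\cW)$. For $1\le p\le r$ we put
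\[
Z_p=x_{z_p}\cdots x_{z_r},\qquad U_p=x_{u_p}\cdots x_{u_r},\qquad f_\cW=Z_1-U_1 .
\]
Applying $x_{v_j}x_{z_j}\equiv x_{u_j}x_{v_{j+1}}$ for $j=p,\dots,r$ in turn, we get
\begin{equation}\label{eq:tel}
x_{v_p}Z_p\equiv x_{v_1}U_p .
\end{equation}
In particular, $x_{v_1}f_\cW\in I_\cP$.

\noindent Now let $G$ be a finite simple bipartite graph, with a variable $\xi_e$ for each edge $e$ and a variable $\tau_p$ for each vertex $p$. A cycle $C$ with consecutive edges $e_1,\dots,e_{2k}$ has the binomial $f_C=\xi_{e_1}\xi_{e_3}\cdots\xi_{e_{2k-1}}-\xi_{e_2}\xi_{e_4}\cdots\xi_{e_{2k}}$, defined up to sign. The next lemma is classical (see~\cite{OH,V}); we include its proof.

\begin{lemma}\label{lem:graph}
The kernel of the $K$-algebra map given by $\xi_{\{p,q\}}\mapsto\tau_p\tau_q$ is generated by the binomials of the chordless cycles of $G$.
\end{lemma}

\begin{proof}
As for every monomial map, the kernel is spanned by the differences $g-h$ of monomials with the same image. We show by induction on the degree that $g-h$ is a combination of binomials of cycles. We may assume that $g$ and $h$ are coprime and different from $1$. Every vertex lies on as many edges of $g$ as of $h$, counted with multiplicity. So we can walk alternately along edges of $g$ and of $h$ until a vertex is repeated. This closes a cycle $C$, necessarily even, with $f_C=g_0-h_0$, $g_0\mid g$ and $h_0\mid h$. Then $g-h=(g/g_0)f_C+h_0(g/g_0-h/h_0)$, and induction applies.

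If $C$ has a chord $e$, then $e$ cuts $C$ into two shorter even cycles. Their binomials can be written as $g_1-\xi_eh_1$ and $\xi_eg_2-h_2$, where $f_C=g_1g_2-h_1h_2$. Hence $f_C=g_2(g_1-\xi_eh_1)+h_1(\xi_eg_2-h_2)$, so chordless cycles suffice.
\end{proof}

\section{Primary decomposition of non-prime closed paths}\label{sec:main}

\noindent Throughout this section, $\cP$ is a non-prime closed path. By Theorem~\ref{thm:CN}, it has no $L$-configuration and no ladder of three steps.

\subsection{The shape of the path and its zig-zag walks}

\begin{discussion}\label{dis:shape}
Two cells at distance two along the path have the same chessboard colour, so only consecutive cells share an edge. Hence every inner interval is a straight run of consecutive cells.

Call $A_k$ a \emph{turn} if $A_{k-1},A_k,A_{k+1}$ are not aligned. Two consecutive turns $A_k,A_{k+1}$ have opposite senses, since $A_{k-1}$ and $A_{k+2}$ do not share an edge. An isolated turn would be the middle cell of an $L$-configuration. If $A_k,\dots,A_{k+3}$ were all turns, the maximal blocks through $\{A_{k-1},A_k\}$, $\{A_{k+1},A_{k+2}\}$ and $\{A_{k+3},A_{k+4}\}$ would form a ladder. So every maximal run of turns has length two or three.

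Let $\cB_1,\dots,\cB_l$ be the maximal blocks with at least three cells, in their order along the path and indexed modulo $l$. We name cells by their lower left corners. Up to an isometry of the lattice, the path goes from $\cB_i$ to $\cB_{i+1}$ in one of the two ways shown in Figure~\ref{fig:joints}.
\begin{itemize}
\item A \emph{shift} (two turns): $\cB_i$ ends with the cells $(0,1),(1,1)$, and $\cB_{i+1}$ begins with $(1,0),(2,0)$. We label the vertices $e=(1,1)$ and $e'=(2,1)$.
\item A \emph{bend} (three turns): $\cB_i$ ends with the cells $(0,2),(0,1)$, the next cell is $X=(1,1)$, and $\cB_{i+1}$ begins with $(1,0),(2,0)$. We label the vertices of $X$ by $d=(1,1)$, $b=(1,2)$, $b'=(2,1)$ and $m=(2,2)$.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\foreach \x/\y in {-1/1,0/1,1/1,1/0,2/0,3/0}
  \draw[fill=gray!25] (\x,\y) rectangle ++(1,1);
\draw[line width=2pt] (-1,1)--(4,1);
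\fill (1,1) circle (3pt) node[below left] {$e$};
\fill (2,1) circle (3pt) node[above right] {$e'$};
\node at (-0.5,1.5) {$\cB_i$};
\node at (3.5,0.5) {$\cB_{i+1}$};
\end{scope}
\begin{scope}[xshift=7cm]
\foreach \x/\y in {0/3,0/2,0/1,1/1,1/0,2/0,3/0}
  \draw[fill=gray!25] (\x,\y) rectangle ++(1,1);
\draw[line width=2pt] (1,4)--(1,1)--(4,1);
\fill (1,1) circle (3pt) node[below left] {$d$};
\fill (1,2) circle (3pt) node[above right] {$b$};
\fill (2,1) circle (3pt) node[above right] {$b'$};
\fill (2,2) circle (3pt) node[above right] {$m$};
\node at (1.5,1.5) {$X$};
\node at (0.5,3.5) {$\cB_i$};
\node at (3.5,0.5) {$\cB_{i+1}$};
\end{scope}
\end{tikzpicture}
\caption{A shift and a bend. The thick line is $\Gamma$.}\label{fig:joints}
\end{figure}

The cell just before $\cB_i$ and the cell just after it lie in maximal blocks parallel to $\cB_i$, each meeting $\cB_i$ in one edge. As there is no ladder, these two edges are on the same long side of $\cB_i$. Let $N_i$ be the set of vertices on that side, and $O_i$ the set of vertices on the opposite side. Then $|N_i|=|O_i|=|\cB_i|+1\ge4$. Put $N=\bigcup_iN_i$, and let $M$ be the set of the vertices $m$ of all bends.

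The sides $N_1,\dots,N_l$ follow one another along a closed polygonal line $\Gamma$, which goes straight at each shift and turns by a right angle at each bend. In particular, $l\ge4$. By Definition~\ref{def:closed}, the blocks $\cB_i$ and the cells $X$ touch one another only as in Figure~\ref{fig:joints}. Therefore:
\begin{enumerate}
\item[(a)] $V(\cP)$ is the disjoint union of $N,M,O_1,\dots,O_l$. A vertex of $O_i$ lies only in cells of $\cB_i$, and a vertex $m$ lies only in its cell $X$.
\item[(b)] $N_i\cap N_{i+1}$ is $\{e,e'\}$ at a shift and $\{d\}$ at a bend, and non-consecutive $N_i$ are disjoint. So $\Gamma$ is a cycle with vertex set $N$.
\item[(c)] The inner intervals contained in no $\cB_i$ are the domino formed by the two turns of each shift and, at each bend, the cell $X$ and the two dominoes containing it.\qed
\end{enumerate}
\end{discussion}

\noindent For $v\in N_i$, let $y_{i,v}$ be the variable of the vertex of $O_i$ facing $v$. By (a), the variables of $S$ are the $x_v$ with $v\in N\cup M$ and the $y_{i,v}$, and these are all distinct. By (c), $I_\cP$ is generated by
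\begin{align}
&x_vy_{i,w}-x_wy_{i,v} &&\text{for } v,w\in N_i,\label{eq:block}\\
&y_{i,e}\,y_{i+1,e'}-y_{i,e'}\,y_{i+1,e} &&\text{at each shift},\label{eq:shift}\\
&x_mx_d-x_bx_{b'},\quad x_my_{i,d}-x_{b'}y_{i,b},\quad x_my_{i+1,d}-x_by_{i+1,b'} &&\text{at each bend}.\label{eq:bend}
\end{align}

\begin{lemma}\label{lem:walks}
For every choice of vertices $v_i\in N_{i-1}\cap N_i$, $i=1,\dots,l$, there is a zig-zag walk $\cW$ through $v_1,\dots,v_l$ with $x_{z_i}=y_{i,v_{i+1}}$ and $x_{u_i}=y_{i,v_i}$, so that
\begin{equation}\label{eq:zigzag}
f_\cW=\prod_{i=1}^l y_{i,v_{i+1}}-\prod_{i=1}^l y_{i,v_i}.
\end{equation}
Moreover, every zig-zag walk of $\cP$ has necklace $N$.
\end{lemma}

\begin{proof}
Let $I_i$ be the inner interval in $\cB_i$ with side $[v_i,v_{i+1}]$. These sides are consecutive arcs of $\Gamma$, so $I_i\cap I_{i+1}=\{v_{i+1}\}$ by (a) and (b). An inner interval which meets two of the sets $O_j$ is the domino of a shift, say between $\cB_i$ and $\cB_{i+1}$. It does not contain $z_{i+1}$, because $v_{i+2}\notin N_i$. Hence $I_1,\dots,I_l$ is a zig-zag walk.

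Now let $I_1,\dots,I_r$ be any zig-zag walk. Each $v_j$ is the only common vertex of some two cells, so $v_j\in N$ by (a). By (a) and (c), a side of an inner interval with both ends in $N$ is an arc of $\Gamma$. Thus the segments $[v_j,v_{j+1}]$ form a closed walk on the cycle $\Gamma$. This walk never reverses its direction, since $I_j\cap I_{j+1}$ is a point. So it covers $\Gamma$.
\end{proof}

\begin{notation}\label{not:ideals}
Let $R$ be the set of the binomials~\eqref{eq:shift}, and let $\nn=(x_v: v\in N\cup M)$. Put
\[
\pp_1=I_\cP+(f_\cW:\cW\text{ a zig-zag walk of }\cP),\qquad \pp_2=\nn+(R).
\]
In view of Lemma~\ref{lem:walks}, the sets $N$, $M$, $R$ are the sets $N(\cP)$, $M(\cP)$, $R(\cP)$ of~\cite[Notation 4.7]{CNV}, so $\pp_1$ and $\pp_2$ are the ideals defined there. Finally, let $T\subset S$ be the polynomial ring in the variables $y_{i,v}$. As vector spaces,
\begin{equation}\label{eq:split}
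S=T\oplus\nn\qquad\text{and}\qquad \pp_2=RT\oplus\nn ,
\end{equation}
where $RT$ is the ideal of $T$ generated by $R$.
\end{notation}

\begin{proposition}\label{prop:p2}
The ideal $\pp_2$ is prime, contains $I_\cP$ and has height $|\cP|$.
\end{proposition}

\begin{proof}
The binomials~\eqref{eq:block} and~\eqref{eq:bend} lie in $\nn$, so $I_\cP\subseteq\pp_2$. The elements of $R$ are generic $2\times2$ determinants in pairwise disjoint sets of variables. Hence $S/\pp_2=T/RT$ is a tensor product over $K$ of subalgebras of polynomial rings, so it is a domain, and $\hgt\pp_2=|N|+|M|+|R|$. The cycle $\Gamma$ has $|N|$ unit edges. The side $N_i$ contains $|\cB_i|$ of them, and one edge is counted twice at each shift. Therefore $|N|+|R|=\sum_i|\cB_i|=|\cP|-|M|$.
\end{proof}

\subsection{A parametrization of \texorpdfstring{$\pp_1$}{p1}}

Take new variables $s,s_1,\dots,s_l$ and $t_v$ for $v\in N$. Define a $K$-algebra map $\varphi\colon S\to K[s,s_1,\dots,s_l][t_v^{\pm1}:v\in N]$ by
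\[
\varphi(x_v)=s\,t_v\quad(v\in N),\qquad \varphi(y_{i,v})=s_i\,t_v\quad(v\in N_i),\qquad
\varphi(x_m)=s\,\frac{t_b\,t_{b'}}{t_d}\quad\text{at each bend}.
\]

\begin{theorem}\label{thm:p1}
We have $\pp_1=\ker\varphi$, and this ideal is generated by $I_\cP$ and the binomials~\eqref{eq:zigzag}. It is prime of height $|\cP|$.
\end{theorem}

\begin{proof}
Let $J\subseteq\pp_1$ be the ideal generated by $I_\cP$ and the binomials~\eqref{eq:zigzag}. The map $\varphi$ kills \eqref{eq:block}--\eqref{eq:bend}. It also kills every $f_\cW$, because $x_{v_1}f_\cW\in I_\cP$ and $\varphi(x_{v_1})\ne0$. So $J\subseteq\pp_1\subseteq\ker\varphi$. To obtain equality, we take monomials $g,h$ with $\varphi(g)=\varphi(h)$ and show that $g-h\in J$.

\emph{Step 1: cancelling the variables $x_m$.}
Whenever the first term of a binomial~\eqref{eq:bend} divides $g$ or $h$, replace it with the second term. This changes neither the image under $\varphi$ nor the class modulo $I_\cP$, and it lowers the total degree in the variables $x_m$, $m\in M$. So we may assume that, at each bend, neither $g$ nor $h$ contains $x_m$ together with one of $x_d,y_{i,d},y_{i+1,d}$. These four are the only variables whose images involve $t_d$, by (b) and because the cells $X$ are pairwise disjoint. The exponent of $t_d$ is $-1$ for $x_m$ and $1$ for the other three. Hence, if $t_d$ has exponent $k$ in $\varphi(g)=\varphi(h)$, then $x_m$ has exponent $\max(0,-k)$ in both $g$ and $h$. After cancelling these common factors, we may assume that no $x_m$ occurs.

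\emph{Step 2: listing the chordless cycles.}
Let $G$ be the bipartite graph with parts $\{*,1,\dots,l\}$ and $N$, in which $*$ is joined to all of $N$ and $i$ is joined to all of $N_i$. Attach the variable $x_v$ to the edge $\{*,v\}$ and the variable $y_{i,v}$ to the edge $\{i,v\}$. On these variables, $\varphi$ is the map of Lemma~\ref{lem:graph}. So it is enough to show that $f_C\in J$ for every chordless cycle $C$ of $G$.

If $C$ contains $*$, then it has only two vertices in $N$, since a third would be joined to $*$ by a chord. So $C=(*,v,i,w)$, which gives~\eqref{eq:block}. If $C$ avoids $*$, then by (b) it can pass from an index $i$ only to $i\pm1$. As it repeats no index, it visits either exactly two indices or all of them in cyclic order. In the first case $C=(i,e,i+1,e')$ at a shift, which gives~\eqref{eq:shift}. In the second case $C=(v_1,1,v_2,2,\dots,v_l,l)$ with $v_i\in N_{i-1}\cap N_i$, which gives~\eqref{eq:zigzag}. Thus $J=\pp_1=\ker\varphi$, and this ideal is prime.

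The fraction field of $\varphi(S)$ is generated by the $|N|+l$ algebraically independent elements $st_v$ and $s_i/s$. By (a), $\dim S=|N|+|M|+\sum_i(|\cB_i|+1)=|N|+l+|\cP|$. Hence $\hgt\pp_1=|\cP|$.
\end{proof}

\subsection{The main result}

\begin{lemma}\label{lem:kill}
If $f_\cW$ is one of the binomials~\eqref{eq:zigzag}, then $\nn f_\cW\subseteq I_\cP$.
\end{lemma}

\begin{proof}
Let $w\in N$. A cyclic renumbering of the blocks does not change $f_\cW$, so we may assume that $w\in N_1$. By~\eqref{eq:block} and~\eqref{eq:tel},
\[
x_wZ_1=x_w\,y_{1,v_2}Z_2\equiv y_{1,w}\,x_{v_2}Z_2\equiv y_{1,w}\,x_{v_1}U_2\equiv x_w\,y_{1,v_1}U_2=x_wU_1 .
\]
Let $m\in M$. We may assume that its bend lies between $\cB_1$ and $\cB_2$, so that $v_2=d$. By~\eqref{eq:bend} and~\eqref{eq:block},
\begin{align*}
x_mZ_1&=x_m\,y_{1,d}\,y_{2,v_3}Z_3\equiv y_{1,b}\,x_{b'}\,y_{2,v_3}Z_3\equiv y_{1,b}\,y_{2,b'}\,x_{v_3}Z_3,\\
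x_mU_1&=x_m\,y_{2,d}\,y_{1,v_1}U_3\equiv y_{2,b'}\,x_{b}\,y_{1,v_1}U_3\equiv y_{1,b}\,y_{2,b'}\,x_{v_1}U_3 .
\end{align*}
The right-hand sides are congruent by~\eqref{eq:tel}.
\end{proof}

\noindent We can now deduce the theorem of Cisto, Navarra and Veer.

\begin{theorem}\label{thm:main}
For every non-prime closed path $\cP$ and every field $K$, the ideals $\pp_1$ and $\pp_2$ of Notation~\ref{not:ideals} are prime of height $|\cP|$, and
\[
I_\cP=\pp_1\cap\pp_2
\]
is the minimal primary decomposition of $I_\cP$. Consequently, $I_\cP$ is radical and unmixed.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:p1} and Proposition~\ref{prop:p2}, both ideals are primes of height $|\cP|$ containing $I_\cP$. They are distinct, because $\ker\varphi$ contains no variable. So neither contains the other.

Let $f\in\pp_1\cap\pp_2$. By Theorem~\ref{thm:p1}, we can write $f=g+\sum h_\cW f_\cW$ with $g\in I_\cP$ and $h_\cW\in S$, where the $f_\cW$ are the binomials~\eqref{eq:zigzag}. Since $S=T\oplus\nn$, Lemma~\ref{lem:kill} allows us to take all $h_\cW$ in $T$, after changing $g$. The $f_\cW$ also lie in $T$. Therefore, by~\eqref{eq:split},
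\[
f-g\in T\cap\pp_2=RT\subseteq I_\cP ,
\]
and so $f\in I_\cP$.
\end{proof}

\section{Insights and an open question}\label{sec:insights}

\noindent In~\cite[Theorem 4.16]{CNV}, the ideal $\pp_1$ is presented as the kernel of another monomial map. Theorem~\ref{thm:main} does not need this description, but we can recover it by comparing dimensions.

\begin{remark}
Fix a bend, between $\cB_i$ and $\cB_{i+1}$. Take a variable $\omega$ and one variable for each maximal edge interval of $\cP$, that is, each maximal segment made of edges of cells. Let $\psi$ send the variable of a vertex to the product of the variables of the two maximal edge intervals through it, with an extra factor $\omega$ for $x_b$, $x_d$, $y_{i,b}$, $y_{i,d}$ and $y_{i+1,d}$. We claim that $\ker\psi=\pp_1$.

The map $\psi$ kills \eqref{eq:block}--\eqref{eq:bend} and no variable, so $\pp_1\subseteq\ker\psi$ by~\eqref{eq:tel}. Since $l=|M|+|R|$, the counts in Section~\ref{sec:main} give $\dim S/\pp_1=|N|+l=|\cP|$ and $|V(\cP)|=2|\cP|$. As $\cP$ has $3|\cP|$ edges, it has $2|V(\cP)|-3|\cP|=|\cP|$ maximal edge intervals. Their intersection graph is connected and bipartite, so the above products, taken without $\omega$, generate a field of transcendence degree $|\cP|-1$. The product of the images of the corners of $\Gamma$, with exponents alternately $1$ and $-1$, is $\omega^{\pm1}$. So the fraction field of $\psi(S)$ is obtained from that field by adjoining $\omega$. Hence $\dim\psi(S)=|\cP|$, and the claim follows.
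\end{remark}

\noindent Theorem~\ref{thm:main} also shows that $\pp_1=(I_\cP:x_v)$ for every $v\in N\cup M$. Larney~\cite{L} has recently characterized primality for dilated closed paths, which are no longer thin. It is natural to ask whether, for the non-prime ones, the minimal prime containing no variable is still the colon of $I_\cP$ by a single variable, and whether the method of Theorem~\ref{thm:p1} gives its generators.

\begin{thebibliography}{99}

\bibitem{CN} C. Cisto and F. Navarra, \emph{Primality of closed path polyominoes}, J. Algebra Appl. \textbf{22} (2023), 2350055.

\bibitem{CNU} C. Cisto, F. Navarra and R. Utano, \emph{On Gr\"obner bases and Cohen--Macaulay property of closed path polyominoes}, Electron. J. Combin. \textbf{29} (2022); arXiv:2205.08251.

\bibitem{CNV} C. Cisto, F. Navarra and D. Veer, \emph{Polyocollection ideals and primary decomposition of polyomino ideals}, J. Algebra \textbf{641} (2024), 498--529; numbering as in the revised version of arXiv:2302.08337.

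\bibitem{HM} J. Herzog and S. Saeedi Madani, \emph{The coordinate ring of a simple polyomino}, Illinois J. Math. \textbf{58} (2014), 981--995.

\bibitem{JN} B. Jabbar Nezhad, \emph{Equations of the multi-Rees algebra of fattened coordinate subspaces}, arXiv:2308.01668.

\bibitem{L} N. Larney, \emph{Primality of dilated closed path polyominoes}, arXiv:2609.30086.

\bibitem{MRR} C. Mascia, G. Rinaldo and F. Romeo, \emph{Primality of multiply connected polyominoes}, Illinois J. Math. \textbf{64} (2020), 291--304.

\bibitem{NQ} F. Navarra and A. A. Qureshi, \emph{Recent advances in the theory of polyomino ideals}, arXiv:2511.22778.

\bibitem{OH} H. Ohsugi and T. Hibi, \emph{Koszul bipartite graphs}, Adv. in Appl. Math. \textbf{22} (1999), 25--28.

\bibitem{Q} A. A. Qureshi, \emph{Ideals generated by 2-minors, collections of cells and stack polyominoes}, J. Algebra \textbf{357} (2012), 279--303.

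\bibitem{QSS} A. A. Qureshi, T. Shibuta and A. Shikama, \emph{Simple polyominoes are prime}, J. Commut. Algebra \textbf{9} (2017), 413--422.

\bibitem{V} R. H. Villarreal, \emph{Rees algebras of edge ideals}, Comm. Algebra \textbf{23} (1995), 3513--3524.

\bibitem{WG} H. Wang and J. Guo, \emph{A class of polyocollection ideals with quadratic Gr\"obner bases}, arXiv:2607.22108.

\end{thebibliography}

\end{document}
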